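# The product problem for categorical sequences

Claude

*Autonomous unpublished manuscript*

**Abstract.** The categorical sequence $\sigma_X$ of Nendorf, Scoville and Strom records the dimensions in which the Lusternik–Schnirelmann category of the skeleta of $X$ goes up. Those authors conjectured that $\sigma_{X\times Y}\ge\sigma_X*\sigma_Y$ for all spaces, with equality for simply-connected rational spaces. We disprove both conjectures. They fail for the product of a sphere and a rational space with nine cells of positive dimension, and the inequality also fails for closed manifolds. The error can be arbitrarily large, and no formula expresses $\sigma_{X\times Y}$ in terms of $\sigma_X$ and $\sigma_Y$. We then prove a product formula that does hold: after stabilization by products with spheres, the Legendre transform of the rational categorical sequence is additive. Finally, we disprove the conjecture of Doeraene and El Haouari that sectional and relative category agree for maps with a homotopy retraction.

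## Introduction

The *Lusternik–Schnirelmann category* $\operatorname{cat}(X)$ is one less than the smallest number of open sets, each contractible in $X$, that cover $X$. To follow its growth along the skeleta of a CW complex, Nendorf, Scoville and Strom [15] introduced the *categorical sequence*
$$\sigma_X(k)=\inf\{n\mid \operatorname{cat}_X(X_n)\ge k\}.$$
They related it to wedges, retracts, fibrations and cohomology, and left open its behaviour under products. Put
$$\sigma*\tau(k)=\min\{\sigma(i)+\tau(j)\mid i+j=k\}.$$
Conjecture 1 of [15] asserts that $\sigma_{X\times Y}=\sigma_X*\sigma_Y$ for simply-connected rational spaces. Conjecture 2 asserts that $\sigma_{X\times Y}\ge\sigma_X*\sigma_Y$ for all spaces. In terms of skeleta, this inequality reads
$$\operatorname{cat}_{X\times Y}\big((X\times Y)_n\big)\le\max_{a+b\le n}\big(\operatorname{cat}_X(X_a)+\operatorname{cat}_Y(Y_b)\big).\tag{1}$$

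There was good evidence for both. For finite complexes and large $n$, (1) is the classical product inequality. Rational category is additive, by a theorem of Félix, Halperin and Lemaire [9]. It is shown in [15] that the reverse of (1) holds for rational spaces, and that equality holds for formal ones. Iwase's examples [12] make the category of a product smaller than expected, so they are consistent with (1).

Both conjectures are nevertheless false.

**Theorem 2.1.** *For every even $N\ge8$ there is a simply-connected rational space $X$ of category $3$, with $\dim H^*(X;\mathbb Q)=10$, such that for every odd $r>2N$*
$$\sigma_{X\times S^r}(4)\le r+7<r+N\le\sigma_X*\sigma_{S^r}(4).$$

This space has the same sequence as a formal space, so the sequences of the factors do not determine the sequence of a product (Corollary 2.2). Inequality (1) also fails for finite complexes and for closed manifolds (Theorem 2.3). Nor can it be repaired by adding a constant.

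**Theorem 3.1.** *For every $e\ge1$ there are simply-connected rational spaces $U$ and $Y$, with $Y$ a product of spheres, and an integer $n$ for which the left side of (1) is $40e$ and the right side is less than $39e$.*

Conjecture 1 would imply that the Legendre transform $\max_k(kr-\sigma_X(k))$ is additive under products. Our main positive result shows that additivity holds once this number is stabilized.

**Theorem 4.4.** *Let $X$ and $Y$ be simply-connected rational spaces with finite-dimensional cohomology, and let $r\ge2$.*

(a) *The integer $gr-\sigma_{X\times(S^r)^g}(g)$ is independent of $g$ for large $g$. Call it $\upsilon_r(X)$.*

(b) $\upsilon_r(X\times Y)=\upsilon_r(X)+\upsilon_r(Y)$.

(c) *$\upsilon_r(X)\ge\max_k(kr-\sigma_X(k))$, with equality if $X$ is formal. Hence $\sigma_{X\times Y}(k)\ge kr-\upsilon_r(X)-\upsilon_r(Y)$.*

(d) $\lim_{r\to\infty}\upsilon_r(X)/r=\operatorname{cat}(X)$.

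The idea behind Theorem 2.1 is that an optimal categorical structure on a space need not be compatible with an optimal one on a subspace. The same issue separates two other invariants, the *sectional category* and the *relative category* of a map. They differ by at most one [4], and Doeraene and El Haouari [5] conjectured that they agree whenever the map has a homotopy retraction. For diagonal maps this is the Iwase–Sakai conjecture on topological complexity [13]. The analogous statement is known for several lower bounds of the two invariants [2], and for diagonal maps in a range of dimensions [6].

**Theorem 5.1.** *For every $k\ge2$ there is a map*
$$\iota\colon S^{2k+1}\to\mathbb CP^k\vee(S^{2k+1}\times S^2)$$
*which has a homotopy retraction and satisfies $\operatorname{secat}(\iota)=k$ and $\operatorname{relcat}(\iota)=k+1$.*

This does not decide the Iwase–Sakai conjecture itself.

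Our lower bounds develop the example of Lemaire and Sigrist [14] in which category exceeds the Toomer invariant. The dependence of Hopf invariants on the choice of categorical structure goes back to Berstein and Hilton [1]; related phenomena separate category from cone length in work of Dupont [7] and Stanley [18]. Section 4 is a filtered form of the duality method of [9] and of Parent [17]. The slanted filtration used there is borrowed from the knot invariant $\Upsilon$ of Ozsváth, Stipsicz and Szabó [16].

## 1 Preliminaries

### 1.1 Skeleta and sequences

Spaces are pointed and simply-connected, with cohomology of finite type. Spheres and skeleta are understood to be rational when the other spaces in a statement are. An *$n$-skeleton* of $X$ is an $n$-equivalence $X_n\to X$ from an $n$-dimensional complex. In the rational case we require that $H^{>n}(X_n)=0$, and that $H^j(X)\to H^j(X_n)$ be bijective for $j<n$ and injective for $j=n$. Thus if $\mathcal A$ is a connected model for $X$ with $\mathcal A^1=0$, then $\mathcal A/\mathcal A^{>n}$ is a model for an $n$-skeleton.

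We use the following results of [15].

- **(S1)** The number $\operatorname{cat}_X(X_n)$ does not depend on the choice of skeleton. If $X$ has a nonzero homotopy group in some dimension $\le n$, it equals $\operatorname{cat}(X_n)$, and for rational $X$ it also equals the module category of $X_n\to X$ (Propositions 2.1 and 2.2; the last assertion rests on Hess's theorem [11]).
- **(S2)** If $X$ is a homotopy retract of $Y$, then $\sigma_X\ge\sigma_Y$ (Proposition 3.1).
- **(S3)** A sequence with $\sigma(0)=0$, $\sigma(1)>1$ and $\sigma(k+1)\ge\frac{k+1}{k}\sigma(k)$ for $k\ge1$ is the sequence of a formal rational space (Theorem 5.2).
- **(S4)** For rational spaces $\sigma_{X\times Y}\le\sigma_X*\sigma_Y$, with equality when both are formal (Theorem 6.2 and Proposition 6.1).

Rationalization does not raise category, so $\sigma_X\le\sigma_{X_{\mathbb Q}}$.

### 1.2 Rational homotopy and Lusternik–Schnirelmann category

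Our references are [3] and [10]. A rational space with a model $\mathcal A$ satisfying $(\mathcal A^+)^{k+1}=0$ has category at most $k$.

For lower bounds, let $\Lambda W$ be a minimal Sullivan algebra, and factor the quotient map as
$$\Lambda W\longrightarrow M_k(W)\xrightarrow{\ \simeq\ }\Lambda W/\Lambda^{\ge k}W,$$
where the first map is a relative Sullivan algebra. The kernel $\mathcal K$ of the second map is an acyclic ideal containing $\Lambda^{\ge k}W$. By a theorem of Félix and Halperin [8], the rational space with minimal model $\Lambda W$ has category less than $k$ exactly when $\Lambda W\to M_k(W)$ has a retraction.

**Lemma 1.1.** *Let $\mathcal C$ be a model for a space $Z$ with $\operatorname{cat}(Z)<k$. Every morphism $\psi\colon\Lambda W\to\mathcal C$ extends to a morphism $\rho\colon M_k(W)\to\mathcal C$. In particular, $\rho$ sends every cocycle in $\mathcal K$ to a coboundary.*

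*Proof.* Lift $\psi$, up to homotopy, to a morphism $\Lambda W\to\Lambda V$ into the minimal model of $Z$. It carries $\Lambda^{\ge k}W$ into $\Lambda^{\ge k}V$, so it extends to $M_k(W)\to M_k(V)$. Compose with a retraction $M_k(V)\to\Lambda V$ and then with $\Lambda V\to\mathcal C$. This extends a morphism homotopic to $\psi$. The homotopy extension property of relative Sullivan algebras gives an extension of $\psi$ itself. The last assertion holds because $\mathcal K$ is acyclic. ∎

## 2 Products with a sphere

### 2.1 The rational counterexample

Fix an even integer $N\ge8$, and let
$$\mathcal B=\mathbb Q[x,p,y]/(x^4,\ xp,\ p^2-xy,\ py,\ y^2),\qquad |x|=2,\quad|p|=N,\quad|y|=2N-2.$$
In $\mathcal B$ we have $x^2y=xp^2=0$, and a basis is $1,x,x^2,x^3,p,y,xy$. Define
$$\mathcal A=(\mathcal B\otimes\Lambda\zeta)/(x^2\zeta),\qquad|\zeta|=5,\quad d\zeta=x^3,\quad d\mathcal B=0.$$
A basis of $\mathcal A$ is
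$$1,\ x,\ x^2,\ x^3,\ p,\ y,\ xy,\ \zeta,\ x\zeta,\ p\zeta,\ y\zeta,\ xy\zeta,$$
and $d$ vanishes on every basis element except $\zeta$.

Let $X$ be the rational space with model $\mathcal A$. Its cohomology is one-dimensional in each of the degrees
$$0,\ 2,\ 4,\ 7,\ N,\ N+5,\ 2N-2,\ 2N,\ 2N+3,\ 2N+5,$$
and zero in all others.

**Theorem 2.1.** *We have $\operatorname{cat}(X)=3$, and for every odd $r>2N$*
$$\sigma_{X\times S^r}(4)\le r+7<r+N\le\sigma_X*\sigma_{S^r}(4).$$

*Proof.* The relations in $\mathcal A$ are homogeneous for word length, and no basis element has length greater than $3$. So $(\mathcal A^+)^4=0$ and $\operatorname{cat}(X)\le3$.

The $4$-skeleton of $X$ is $\mathbb CP^2_{\mathbb Q}$. Since $\pi_6(\mathbb CP^2)\otimes\mathbb Q=0$, the $7$-cell is attached trivially, and
$$X_{N-1}=X_7\simeq(\mathbb CP^2\vee S^7)_{\mathbb Q}.$$
This has category $2$, so $\sigma_X(3)\ge N$. As $\sigma_X(4)=\sigma_{S^r}(2)=\infty$, we get
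$$\sigma_X*\sigma_{S^r}(4)=\sigma_X(3)+r\ge N+r.$$

Now let $s$ have degree $r$. An $(r+7)$-skeleton $Z$ of $X\times S^r$ has the model
$$\mathcal C=(\mathcal A\otimes\Lambda s)/(\text{degrees}>r+7)=\mathcal A\oplus\mathcal A^{\le7}s.$$
We need three facts about $\mathcal C$:

- $\mathcal C^7=\mathbb Q\cdot x\zeta$;
- $\mathcal C^{r+5}=\mathbb Q\cdot\zeta s$;
- the coboundaries of $\mathcal C$ are spanned by $x^3$ and $x^3s$.

Suppose that $\operatorname{cat}(Z)<4$. Let $\Lambda W=\Lambda(x,p,y,s,v,w)$, where $x,p,y,s$ are cocycles and
$$dv=xy-p^2,\qquad dw=xp.$$
Define $\psi\colon\Lambda W\to\mathcal C$ by sending $v$ and $w$ to zero and the other generators to the elements of the same names. Extend $\psi$ to $\rho\colon M_4(W)\to\mathcal C$ by Lemma 1.1.

The cocycles $x^4$ and $x^3s$ lie in the acyclic ideal $\mathcal K$. Choose $h_1,h_2\in\mathcal K$ with
$$dh_1=x^4,\qquad dh_2=x^3s.$$
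For degree reasons $\rho(h_1)=\lambda\,x\zeta$ for some $\lambda\in\mathbb Q$, and $\rho(h_2)$ is a multiple of $\zeta s$. Since $d\rho(h_2)=x^3s$, we have $\rho(h_2)=\zeta s$.

We compute $\lambda$ in two ways. First, $h_1s-xh_2$ is a cocycle in $\mathcal K$. Its image $(\lambda-1)\,x\zeta s$ is therefore a coboundary, so $\lambda=1$.

Second, the element $x^3v+x^2pw$ lies in $\Lambda^4W\subseteq\mathcal K$, and
$$d(x^3v+x^2pw)=x^3(xy-p^2)+x^3p^2=x^4y.$$
So $yh_1-x^3v-x^2pw$ is a cocycle in $\mathcal K$. Its image $\lambda\,xy\zeta$ is a coboundary, so $\lambda=0$.

This contradiction shows that $\operatorname{cat}(Z)\ge4$. By (S1), $\sigma_{X\times S^r}(4)\le r+7$. In particular $\operatorname{cat}(X\times S^r)\ge4$, and so $\operatorname{cat}(X)=3$. ∎

The skeleton $Z=X\cup(X_7\times S^r)$ is a union of two subspaces of category $3$. The two values of $\lambda$ show that these subspaces impose conflicting conditions on a categorical structure over the $7$-cell.

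**Corollary 2.2.** *There are rational spaces $X$ and $X'$ with $\sigma_X=\sigma_{X'}$ and $\sigma_{X\times S^r}\ne\sigma_{X'\times S^r}$.*

*Proof.* The finite terms of $\sigma_X$ are $(0,2,4,n)$ with $n\ge8$. By (S3), this is also the sequence of a formal space $X'$. By (S4), $\sigma_{X'\times S^r}=\sigma_X*\sigma_{S^r}$, and this differs from $\sigma_{X\times S^r}$ by Theorem 2.1. ∎

### 2.2 Finite complexes and manifolds

Start from $\mathbb CP^2\vee S^7$ and attach one cell along a suitable nonzero multiple of each remaining rational attaching map of $X$. This gives a finite complex $L$ with
$$L_{\mathbb Q}\simeq X,\qquad L_7=\mathbb CP^2\vee S^7,$$
and with one cell in each degree listed in Section 2.1. The integral category of $L$ might exceed $3$, so we pass to a Ganea space.

**Theorem 2.3.** *There are a simply-connected finite complex $K$ and an integer $r$ with $\sigma_{K\times S^r}(4)<\sigma_K*\sigma_{S^r}(4)$. The complex $K$ may be taken to be a closed manifold.*

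*Proof.* The Ganea space $G_3(L)$ is simply-connected, of finite type, and of category at most $3$. Let $K$ be a finite $(2N+5)$-skeleton of it. Then $\operatorname{cat}(K)\le3$ by (S1).

The fibre of $G_3(L)\to L$ is the fourfold join of $\Omega L$, which is $6$-connected. So $K_7\to L$ is a $7$-skeleton of $L$, and (S1) gives $\operatorname{cat}(K_7)=\operatorname{cat}(L_7)=2$. Hence
$$\sigma_K*\sigma_{S^r}(4)=\sigma_K(3)+r\ge r+8.$$

Since $\operatorname{cat}(X)=3$, the map $G_3(L)_{\mathbb Q}\simeq G_3(X)\to X$ has a section. This section lifts to $K_{\mathbb Q}$, because $H^{>2N+5}(X;\mathbb Q)=0$. Thus $X$ is a retract of $K_{\mathbb Q}$. For odd $r>2N$, (S2) and Theorem 2.1 give
$$\sigma_{K\times S^r}(4)\le\sigma_{(K\times S^r)_{\mathbb Q}}(4)\le\sigma_{X\times S^r}(4)\le r+7.$$

Finally, let $M$ be the boundary of a regular neighbourhood of $K$ in a Euclidean space of large dimension. Then $M\to K$ is an $(r+8)$-equivalence, so skeleta of $M$ of dimension at most $r+8$ are skeleta of $K$. The same holds after taking the product with $S^r$. Both displayed bounds therefore hold for $M$. ∎

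## 3 The size of the error

**Theorem 3.1.** *For every $e\ge1$ there are simply-connected rational spaces $U$ and $Y$, with $Y$ a product of spheres, and an integer $n$ such that*
$$\operatorname{cat}\big((U\times Y)_n\big)=40e,\qquad\max_{a+b\le n}\big(\operatorname{cat}_U(U_a)+\operatorname{cat}_Y(Y_b)\big)<39e.$$

*Proof.* Take $N=100$, $r=201$ and $m=10e$. Put
$$U=X^m,\qquad Y=(S^r)^m,\qquad n=208m=2080e.$$
By (S4) and Theorem 2.1,
$$\sigma_{U\times Y}(4m)\le m\,\sigma_{X\times S^r}(4)\le n.$$
Since $\operatorname{cat}(U\times Y)\le4m$, this proves the first assertion. It remains to show that $\sigma_U*\sigma_Y(39e)>n$.

Assign a *height* to each cell of the complex $L$ of Section 2.2.

| dimension | 0 | 2 | 4 | 7 | 100 | 105 | 198 | 200 | 203 | 205 |
|---|---|---|---|---|---|---|---|---|---|---|
| height | 0 | 1 | 2 | 1 | 3 | 4 | 5 | 6 | 7 | 8 |

Every cell is attached to cells of smaller height, and a cell of dimension $j$ has height at most $2+3j/100$.

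Give a product cell of $L^m$ the sum of the heights of its factors. Again every cell is attached to cells of smaller height, so the cells of height at most $h$ form a subcomplex of category at most $h$. All cells of dimension at most $a$ have height at most $2m+3a/100$. After rationalizing, we obtain
$$\sigma_U(i)\ge\tfrac{100}{3}(i-2m).$$

Suppose that $i+j=39e$ and that $\sigma_U(i)$ and $\sigma_Y(j)$ are finite. Then $i\le30e$ and $j\le10e$, so $i\ge29e$ and $j\ge9e$. Since $\sigma_Y(j)=201j$,
$$\sigma_U(i)+\sigma_Y(j)\ge300e+1809e=2109e>n.\qquad∎$$

**Remark 3.2.** Since $(X\times Y)_n\subseteq X_n\times Y_n$, the left side of (1) is never more than twice the right side. So (1) is true up to a multiplicative constant, and the best constant lies between $40/39$ and $2$. We do not know its value.

## 4 A stable product formula

In this section all spaces are rational and have finite-dimensional cohomology.

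### 4.1 A bifiltered complex

Let $\Lambda V$ be the minimal model of $X$, and let $\mathfrak m=\Lambda^+V$. Choose a surjective quasi-isomorphism $\Lambda V\to\mathcal A$ onto a finite-dimensional algebra. The dual $D=\operatorname{Hom}(\mathcal A,\mathbb Q)$ is a differential $\Lambda V$-module. It is filtered by the submodules $D_a$ of functionals vanishing on $\mathcal A^{>a}$.

Resolving the $D_a$ one after another, we obtain a *filtered resolution*
$$Q=\Lambda V\otimes(T_0\oplus T_1\oplus\cdots)\longrightarrow D.$$
This means that each $Q_a=\Lambda V\otimes T_{\le a}$ is a semifree extension of $Q_{a-1}$ and maps quasi-isomorphically to $D_a$. We take $Q_a=0$ for $a<0$ and $Q_a=Q$ for large $a$. Note that
$$\mathfrak m^kQ\cap Q_a=\mathfrak m^kQ_a.$$

Let $\varepsilon\colon Q\to D\to\mathbb Q$ be evaluation at $1$. A *unit cycle* is a cocycle $\xi$ of degree $0$ with $\varepsilon(\xi)=1$.

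**Lemma 4.1.** *We have $\sigma_X(k)\le a$ if and only if $\mathfrak m^kQ_a$ contains a unit cycle.*

*Proof.* Put $\mathcal A_a=\mathcal A/\mathcal A^{>a}$. By (S1), $\operatorname{cat}_X(X_a)$ is the module category of $\Lambda V\to\mathcal A_a$; in the case not covered by (S1), both numbers are zero.

By definition, this module category is less than $k$ when $\Lambda V\to\mathcal A_a$ factors through $\Lambda V/\mathfrak m^k$ in the derived category of $\Lambda V$-modules. Equivalently, $\mathfrak m^k\to\mathcal A_a$ is zero in that category. Since $\mathcal A_a$ is the dual of $D_a$, adjunction identifies morphisms $\mathfrak m^k\to\mathcal A_a$ in the derived category with linear functionals on
$$H^0(\mathfrak m^k\otimes_{\Lambda V}Q_a)=H^0(\mathfrak m^kQ_a).$$
Under this identification our morphism is $\varepsilon$. ∎

If $Q'$ is a filtered resolution for $Y$, then $Q\otimes Q'$, with
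$$(Q\otimes Q')_n=\sum_{a+b=n}Q_a\otimes Q'_b,$$
is one for $X\times Y$. This follows from the Künneth theorem applied to the associated graded modules. So the bifiltered complex, unlike the sequence, determines the behaviour of a space in products.

### 4.2 An additive invariant

Fix $r\ge2$. Give $\Lambda^kV\otimes T_a$ the *weight* $kr-a$, and let $F^tQ$ be the span of the pieces of weight at least $t$. Then
$$F^tQ=\sum_{kr-a\ge t}\mathfrak m^kQ_a,$$
which is a subcomplex. Define
$$\upsilon(Q)=\max\{t\mid F^tQ\text{ contains a unit cycle}\}.$$
If $t>r\operatorname{cat}(X)$, then $F^tQ\subseteq\mathfrak m^{\operatorname{cat}(X)+1}Q$. So Lemma 4.1 shows that the maximum exists and that
$$\max_k\big(kr-\sigma_X(k)\big)\le\upsilon(Q)\le r\operatorname{cat}(X).\tag{2}$$

**Lemma 4.2.** $\upsilon(Q\otimes Q')=\upsilon(Q)+\upsilon(Q')$.

*Proof.* Weights add in tensor products, and a tensor product of unit cycles is a unit cycle. This gives the inequality $\ge$.

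Put $t=\upsilon(Q)$ and $t'=\upsilon(Q')$. The map $\varepsilon$ vanishes on the cocycles of $F^{t+1}Q$, so it agrees on $F^{t+1}Q$ with $\phi\circ d$ for some linear functional $\phi$ on $Q$. Then $\bar\varepsilon=\varepsilon-\phi d$ is chain homotopic to $\varepsilon$ and vanishes on $F^{t+1}Q$. Define $\bar\varepsilon'$ in the same way.

The map $\bar\varepsilon\otimes\bar\varepsilon'$ agrees with $\varepsilon\otimes\varepsilon'$ on cocycles. It vanishes on $F^{t+t'+1}(Q\otimes Q')$, because in each piece of that subcomplex the first factor has weight greater than $t$ or the second has weight greater than $t'$. So that subcomplex contains no unit cycle. ∎

A unit cycle of weight $t$ may be spread over many word lengths, and then the sequence of $X$ need not detect it. The next lemma uses spheres to collect it into a single $\mathfrak m^kQ_a$.

**Lemma 4.3.** *For all sufficiently large $g$, we have $\sigma_{X\times(S^r)^g}(g)=gr-\upsilon(Q)$.*

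*Proof.* Put $t=\upsilon(Q)$, and choose a unit cycle $\xi\in F^tQ$. Let $g$ be at least the largest word length occurring in $\xi$, and write
$$\xi=\xi_0+\cdots+\xi_g,\qquad\xi_k\in\Lambda^kV\otimes T_{\le kr-t}.$$
For $0\le k<g$, put
$$\omega_k=d(\xi_0+\cdots+\xi_k)=-d(\xi_{k+1}+\cdots+\xi_g).$$
The two expressions show that $\omega_k\in Q_{kr-t}\cap\mathfrak m^{k+1}Q=\mathfrak m^{k+1}Q_{kr-t}$.

For $Y=(S^r)^g$, use the cohomology algebra as the finite-dimensional model. Write $D'$ for its dual, $Q'$ for a filtered resolution, and $\mathfrak n$ for the augmentation ideal of the minimal model. Let $s_1,\dots,s_g\in\mathfrak n$ be the cocycles of degree $r$ corresponding to the factors.

Choose $f_g\in D'_{gr}$ such that $s_1\cdots s_gf_g$ takes the value $1$ at $1$, and define $f_j=s_{j+1}f_{j+1}\in D'_{jr}$. Lift each $f_j$ to a cocycle $\tilde f_j\in Q'_{jr}$. Then
$$\eta_j=s_1\cdots s_j\tilde f_j\in\mathfrak n^jQ'_{jr}$$
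is a unit cycle. The cocycle $\tilde f_j-s_{j+1}\tilde f_{j+1}$ maps to zero in $D'$, so it is a coboundary in $Q'_{(j+1)r}$. Multiplying by $s_1\cdots s_j$, we find
$$\theta_j\in\mathfrak n^jQ'_{(j+1)r}\quad\text{with}\quad d\theta_j=\eta_j-\eta_{j+1}.$$

Now set
$$\Xi=\sum_{k=0}^g\xi_k\otimes\eta_{g-k}-\sum_{k=0}^{g-1}\omega_k\otimes\theta_{g-k-1}.$$
Each of the two sums has differential $\sum_{k<g}\omega_k\otimes(\eta_{g-k}-\eta_{g-k-1})$, so $\Xi$ is a cocycle. Its value under $\varepsilon\otimes\varepsilon'$ is $\sum_k\varepsilon(\xi_k)=1$. Every term has word length at least $g$ and lies in $(Q\otimes Q')_{gr-t}$. By Lemma 4.1,
$$\sigma_{X\times Y}(g)\le gr-t.$$

For the reverse inequality, note that $\mathfrak n^k$ is concentrated in degrees at least $kr$. Hence $\varepsilon'$ vanishes on $\mathfrak n^kQ'_a$ whenever $a<kr$, and $\upsilon(Q')=0$. By (2) and Lemma 4.2,
$$gr-\sigma_{X\times Y}(g)\le\upsilon(Q\otimes Q')=t.\qquad∎$$

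**Theorem 4.4.** *Let $X$ and $Y$ be simply-connected rational spaces with finite-dimensional cohomology, and let $r\ge2$.*

(a) *The integer $gr-\sigma_{X\times(S^r)^g}(g)$ is independent of $g$ for large $g$. Call it $\upsilon_r(X)$.*

(b) $\upsilon_r(X\times Y)=\upsilon_r(X)+\upsilon_r(Y)$.

(c) *$\upsilon_r(X)\ge\max_k(kr-\sigma_X(k))$, with equality if $X$ is formal. Hence $\sigma_{X\times Y}(k)\ge kr-\upsilon_r(X)-\upsilon_r(Y)$.*

(d) $\lim_{r\to\infty}\upsilon_r(X)/r=\operatorname{cat}(X)$.

*Proof.* Lemma 4.3 proves (a), and shows that $\upsilon_r(X)=\upsilon(Q)$ for every filtered resolution $Q$. Part (b) is then Lemma 4.2.

The inequalities in (c) follow from (2) and (b). If $X$ is formal and $g\ge\operatorname{cat}(X)$, then (S4) gives
$$\sigma_{X\times(S^r)^g}(g)=\min_k\big(\sigma_X(k)+(g-k)r\big),$$
which proves the equality.

Finally, by (2), $\upsilon_r(X)$ lies between $r\operatorname{cat}(X)-\sigma_X(\operatorname{cat}(X))$ and $r\operatorname{cat}(X)$. This proves (d). ∎

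Parts (b) and (d) recover the additivity of rational category [9] for these spaces.

**Example 4.5.** Let $X$ and $r$ be as in Theorem 2.1. Since $\upsilon_r(S^r)=0$,
$$\upsilon_r(X)=\upsilon_r(X\times S^r)\ge4r-(r+7)=3r-7.$$
On the other hand, $\max_k(kr-\sigma_X(k))\le3r-N$. So the first inequality in (c) can be strict by an arbitrarily large amount.

## 5 Retracts and relative category

Let $\iota\colon A\to E$ be a map, and let $J_n\to E$ be the $(n+1)$-fold fibrewise join of the associated fibration. The *sectional category* $\operatorname{secat}(\iota)$ is the least $n$ for which $J_n\to E$ has a homotopy section. The *relative category* $\operatorname{relcat}(\iota)$ is the least $n$ for which there is a homotopy section whose composite with $\iota$ is homotopic to the canonical map $A\to J_n$.

We use the following inequalities from [4], in which $C_\iota$ is the homotopy cofibre of $\iota$:
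$$\operatorname{secat}(\iota)\le\operatorname{cat}(E),\qquad\operatorname{cat}(C_\iota)\le\operatorname{relcat}(\iota)\le\operatorname{secat}(\iota)+1.\tag{3}$$
So the conjecture of Doeraene and El Haouari would imply that collapsing a retract never raises category.

**Theorem 5.1.** *Let $k\ge2$ and $E=\mathbb CP^k\vee(S^{2k+1}\times S^2)$. Let $\eta\colon S^{2k+1}\to\mathbb CP^k$ be the Hopf map, and let $j\colon S^{2k+1}\to S^{2k+1}\times S^2$ be the inclusion. Then $\iota=j-\eta\colon S^{2k+1}\to E$ has a homotopy retraction, and*
$$\operatorname{secat}(\iota)=k,\qquad\operatorname{relcat}(\iota)=k+1.$$

*Proof.* Collapsing $\mathbb CP^k$ and then projecting to $S^{2k+1}$ gives a retraction. Since $\operatorname{cat}(E)=k$, it suffices by (3) to prove that $\operatorname{cat}(C_\iota)\ge k+1$.

The space $C_\iota$ is the homotopy pushout of $\eta$ and $j$. These maps have the surjective models
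$$\Lambda(x,u)/(\text{degrees}>2k+2)\longrightarrow\Lambda(z)\longleftarrow\Lambda(z)\otimes\mathbb Q[b]/(b^2).$$
Here $|x|=|b|=2$, $|u|=|z|=2k+1$ and $du=x^{k+1}$. The first map sends $u$ to $z$, and the second kills $b$.

Their pullback $\mathcal C$ is a model for $C_\iota$. It has basis
$$1,\ x,\ \dots,\ x^{k+1},\ b,\ u,\ ub,$$
with $du=x^{k+1}$ and $xb=0$. The element $ub$ is not a coboundary.

Suppose that $\operatorname{cat}(C_\iota)<k+1$. Let $\Lambda W=\Lambda(x,b,v)$ with $dv=xb$, and map it to $\mathcal C$ by sending $v$ to zero. Extend this to $\rho\colon M_{k+1}(W)\to\mathcal C$ by Lemma 1.1.

Choose $h\in\mathcal K$ with $dh=x^{k+1}$. Since $\mathcal C^{2k+1}=\mathbb Q\cdot u$, we have $\rho(h)=u$. Now $x^kv$ has word length $k+1$, so $bh-x^kv$ is a cocycle in $\mathcal K$. Its image $ub$ must then be a coboundary, which is a contradiction. ∎

**Remark 5.2.** The lower bound is rational, so the rationalization of $\iota$ is also a counterexample. For $k=2$, the cofibre is the space $(\mathbb CP^2\vee S^2)\cup e^7$ of Lemaire and Sigrist [14], whose category was already known to be $3$. The new point is that this space is obtained from a space of category $2$ by collapsing a retract.
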